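# Lipschitz contraction of the heat flow, volume growth, and the RCD condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picerni recently proved that an infinitesimally Hilbertian space with a Radon measure, the Sobolev-to-Lipschitz property and the Bochner inequality has Gaussian volume growth, and hence is $\mathsf{RCD}(K,\infty)$. We replace these hypotheses by the weakest of the usual gradient estimates, $\operatorname{Lip}(h_tf)\le e^{-Kt}\operatorname{Lip}(f)$, and a first-order eikonal condition. These two conditions give Gaussian volume growth with the optimal exponent, even when the heat flow is nonlinear. In the Hilbertian case they are equivalent to $\mathsf{RCD}(K,\infty)$. It follows that the Bochner inequality in Picerni's theorem can be replaced by the $L^p$ gradient estimate for any finite $p$. It also follows that, on Hilbertian length spaces with doubling and Poincaré inequalities, $W_1$-contraction of the heat flow characterises $\mathsf{RCD}(K,\infty)$. An example shows that $W_1$-contraction does not suffice in general.

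## 1. Introduction

Throughout, $K\in\mathbb R$, $(X,d)$ is a complete separable metric space, and $m$ is a Radon measure with full support. Thus every point has a neighbourhood of finite measure, but balls may have infinite measure.

We write $|Df|$ for the minimal weak upper gradient and $\mathsf{Ch}(f)=\frac12\int|Df|^2dm$ for the Cheeger energy, with domain $W^{1,2}$. The heat flow $h_t$ is the $L^2$ gradient flow of $\mathsf{Ch}$, and may be nonlinear. Let $\mathcal A$ be the space of bounded Lipschitz functions in $W^{1,2}$. Let $\Phi$ be the standard normal distribution function, and put
$$\sigma(t)^2=2\int_0^te^{2Ks}\,ds .$$

We consider the following conditions. The conditions (BE) and (GE$_p$) are used only together with (IH).

- **(IH)** $\mathsf{Ch}$ is a quadratic form.
- **(SL)** Every $f\in W^{1,2}$ with $|Df|\le1$ has a $1$-Lipschitz representative.
- **(VG)** $m(B_r(\bar x))\le Ce^{cr^2}$ for some $\bar x,C,c$ and all $r>0$.
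- **(BE)** $\frac12\int|Df|^2\Delta\varphi\,dm\ge\int\varphi\,(\nabla f\cdot\nabla\Delta f+K|Df|^2)\,dm$ whenever $f,\varphi\in D(\Delta)$, $\Delta f\in W^{1,2}$, $\varphi\ge0$ and $\varphi,\Delta\varphi\in L^\infty$.
- **(GE$_p$)** $|Dh_tf|^p\le e^{-pKt}h_t(|Df|^p)$ a.e., for all $f\in\mathcal A$ and $t>0$.
- **(L)** $\operatorname{Lip}(h_tf)\le e^{-Kt}\operatorname{Lip}(f)$ for all Lipschitz $f\in L^2$ and $t>0$.
- **(W$_q$)** On $\mathcal A$, $h_t$ is given by probability kernels $p_t(x,\cdot)$ satisfying $W_q(p_t(x,\cdot),p_t(y,\cdot))\le e^{-Kt}d(x,y)$ for all $x,y,t$.

Condition (L) is the endpoint $p=\infty$ of (GE$_p$). Condition (W$_1$) is a lower bound on Ollivier's coarse Ricci curvature. As in [Pic26], the space is $\mathsf{RCD}(K,\infty)$ if (IH), (SL), (VG) and (BE) hold. By [AGS15], this agrees with the definition by optimal transport.

### Previous results

Picerni [Pic26] proved that (IH), (SL) and (BE) imply (VG), in the form $m(B_r(x))\le C_{x,t}\exp(r^2/\sigma(t)^2)$ for every $t>0$. Since (BE) is equivalent to the $L^2$ gradient estimate [AGS15], this settles the exponent $p=2$.

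On smooth manifolds, the gradient and transport estimates for all exponents characterise $\mathrm{Ric}\ge K$, by von Renesse and Sturm [vRS05]. Savaré [Sav14] proved that $\mathsf{RCD}(K,\infty)$ implies all of them. The known nonsmooth converses for $p>2$, or dually $q<2$, assume second-order regularity in advance.

- Han [Han18, Thm. 3.6] deduces $\mathsf{RCD}(K,\infty)$ from (GE$_p$) with $p<\infty$. He assumes (IH), (SL), (VG), that $X$ is geodesic, and that a heat kernel exists. He also assumes a dense "good algebra" of test functions $f$ for which $|Df|^2$ is Sobolev and has a measure-valued Laplacian.
- Braun, Habermann and Sturm [BHS21, Thm. 1.1] obtain the converses for $p<\infty$ and $q>1$, also with variable bounds. They assume that the space is already $\mathsf{RCD}(K',\infty)$ for some $K'$.

Neither result covers the endpoint (L) or (W$_1$), and I know of no earlier nonsmooth converse there.

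### New results

Let $\mathcal C$ be the set of $1$-Lipschitz functions in $L^2$. It is closed and convex. Let $\Pi:L^2\to\mathcal C$ be the nearest-point projection. We introduce the *eikonal condition*:

- **(E)** For every $u\in W^{1,2}\cap L^\infty$, we have $|D\Pi u|=1$ a.e. on $\{\Pi u\ne u\}$.

It says that the best $1$-Lipschitz approximation of $u$ has full slope wherever it differs from $u$. It involves neither $K$ nor the heat flow.

**Theorem A.** *Assume (L) and (E), but not necessarily (IH).*

1. *Balls have finite measure, and (SL) holds.*
2. *If $f\in L^2$, $0\le f\le1$ and $t>0$, then $h_tf$ is Lipschitz and*
$$h_tf(y)\ge\Phi\Big(\Phi^{-1}(h_tf(x))-\frac{d(x,y)}{\sigma(t)}\Big)\qquad\text{for all }x,y\in X.\tag{1.1}$$
3. *If moreover $f\in L^1$ and $f\neq0$, then $h_tf>0$ everywhere and*
$$m(B_r(x))\le\frac{\|f\|_{L^1}}{\Phi\big(\Phi^{-1}(h_tf(x))-r/\sigma(t)\big)}.\tag{1.2}$$
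*In particular (VG) holds, and $\limsup_{r\to\infty}r^{-2}\log m(B_r(x))\le\frac12\max\{-K,0\}$.*

**Theorem B.** *Assume (IH). The following are equivalent:*

- *(a) the space is $\mathsf{RCD}(K,\infty)$;*
- *(b) (SL) holds, and (GE$_p$) holds for some $p\in[1,\infty)$;*
- *(c) (L) and (E) hold.*

**Corollary C.** *Assume (IH) and one of the following:*

- *$X$ is a length space, $m$ is doubling, and a weak $(1,2)$-Poincaré inequality holds;*
- *the space is $\mathsf{RCD}(K',\infty)$ for some $K'\in\mathbb R$.*

*Then $\mathsf{RCD}(K,\infty)$ is equivalent to (L), and to (W$_q$) for any one $q\in[1,\infty]$.*

**Theorem D.** *There are measures on $(\mathbb R,|\cdot|)$, with arbitrarily fast volume growth, for which (IH), (SL), (L) and (W$_1$) hold with $K=0$, but which are not $\mathsf{RCD}(K',\infty)$ for any $K'$.*

Picerni's hypotheses are the case $p=2$ of (b), so they imply those of Theorem A. Theorem B removes the good algebra, the volume growth, the heat kernel and the geodesic assumptions from Han's theorem, and it reaches the endpoint $p=\infty$. By Theorem D, the range of $p$ in (b) is optimal, and (E) cannot be replaced by (SL) in (c).

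The right side of (1.2) is $\exp\big((1+o(1))\,r^2/2\sigma(t)^2\big)$, which halves the exponent in [Pic26]. For $K<0$, the limiting constant $|K|/2$ is attained by $e^{|K|x^2/2}dx$ on $\mathbb R$.

On spaces already known to be RCD, the conclusions of Theorem A are not new. Inequality (1.1) goes back to Bakry and Ledoux [BL96] (see also [BGL15, DM21]), and the optimal growth exponent is due to Sturm [Stu06]. What is new is that they follow from (L) and (E).

The proof reverses the usual order. Normally (1.1) is derived from (GE$_1$), the strongest gradient estimate. We derive it from (L), by a Gronwall argument for the $L^2$ distance to $\mathcal C$, and then deduce (BE) from it. No $\Gamma_2$-calculus or quasi-regularity is needed for Theorem A.

## 2. Preliminaries

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2$, and $\operatorname{lip}f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. Continuous representatives are used whenever they exist.

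**Calculus.** We use the following standard facts; see [AGS14, GP20], and [Pic26, §2] for Radon measures.

The energy $\mathsf{Ch}$ is convex and lower semicontinuous on $L^2$, and $|D(af+bg)|\le|a||Df|+|b||Dg|$. Weak gradients are local: $|Df|=|Dg|$ a.e. on $\{f=g\}$. Bounded Lipschitz functions whose support has finite measure lie in $\mathcal A$ and are dense in $L^2$. By locality, $|Df|$ is defined for every Lipschitz $f$, and $|Df|\le\operatorname{lip}f$.

For Lipschitz $\eta$ with $\eta(0)=0$ we have $|D\eta(f)|=|\eta'(f)||Df|$. If $f,g\in\mathcal A$ and $F\in C^1(\mathbb R^2)$ vanishes at the origin, differentiation along curves gives $F(f,g)\in\mathcal A$ and
$$|DF(f,g)|\le|\partial_1F(f,g)|\,|Df|+|\partial_2F(f,g)|\,|Dg|.\tag{2.1}$$

A Lipschitz $f\in L^2$ is the $L^2$ limit of the functions $\operatorname{sgn}(f)\min\{n,(|f|-1/n)^+\}\in\mathcal A$, whose Lipschitz constants are no larger. So it suffices to check (L) on $\mathcal A$. In particular, (W$_q$) implies (L).

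**Heat flow.** By the theory of gradient flows [Bré73], $h_t$ is an $L^2$ contraction. The curve $f_t=h_tf$ is continuous on $[0,\infty)$. Both $f_t$ and $\mathsf{Ch}(f_t)$ are locally Lipschitz in $t>0$. For a.e. $t$ we have $\frac d{dt}\mathsf{Ch}(f_t)=-\|\dot f_t\|^2$ and
$$\langle\dot f_t,\zeta\rangle\le\frac{\mathsf{Ch}(f_t-s\zeta)-\mathsf{Ch}(f_t)}s\qquad\text{for all }\zeta\in L^2,\ s>0.\tag{2.2}$$

If $\theta$ is Lipschitz and nondecreasing with $\theta(0)=0$, then (2.2) and the chain rule give $\langle\dot f_t,\theta(f_t)\rangle\le0$. This yields the usual bounds: $\|f_t\|_{L^1}\le\|f\|_{L^1}$, and $0\le f\le b$ implies $0\le f_t\le b$.

We also need that
$$f\ne0\quad\Longrightarrow\quad h_tf\ne0\ \text{ for all }t.\tag{2.3}$$
To see this, put $n(t)=\|f_t\|^2$. Taking $\zeta=\pm f_t$ in (2.2) gives $n'=-4\mathsf{Ch}(f_t)$. Hence $n''=4\|\dot f_t\|^2$, and $(n')^2\le nn''$ by Cauchy–Schwarz. So $\log n$ is convex as long as $n>0$, and it cannot tend to $-\infty$ in finite time.

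**The Hilbertian case.** Under (IH), $\mathcal E=2\mathsf{Ch}$ is a strongly local Dirichlet form with carré du champ $|Df|^2$. The operators $h_t$, $t>0$, are linear, symmetric, sub-Markovian and bounded from $L^2$ to $W^{1,2}$. We use the following result, which requires no growth assumption.

**Fact 2.1** ([AGS15, Cor. 2.3]; see also [AMS16, Rem. 2.3]). *Under (IH), condition (BE) is equivalent to each of the following a.e. inequalities:*
$$|Dh_tf|^2\le e^{-2Kt}h_t(|Df|^2)\qquad\text{for all }f\in W^{1,2},\ t>0;$$
$$\sigma(t)^2|Dh_tf|^2\le h_t(f^2)-(h_tf)^2\qquad\text{for all }f\in L^2,\ t>0.\tag{2.4}$$

**The projection.** For $v\in\mathcal C$, we have $v=\Pi u$ if and only if
$$\langle u-v,\,g-v\rangle\le0\qquad\text{for all }g\in\mathcal C.\tag{2.5}$$
Truncation shows that $\|\Pi u\|_\infty\le\|u\|_\infty$. The functional $u\mapsto\frac12\|u-\Pi u\|^2$ is $C^1$ on $L^2$, with gradient $u-\Pi u$.

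## 3. Proof of Theorem A(1)

The first lemma adapts the Brézis–Ouhabaz criterion for invariance of a convex set under a semigroup [Bré73, Ouh96].

**Lemma 3.1.** *Assume (L). Let $u\in W^{1,2}$, $v=\Pi u$ and $z=u-v$. Then $v\in W^{1,2}$ and*
$$\mathsf{Ch}(v)+sK\langle z,v\rangle\le\mathsf{Ch}(v+sz)\qquad\text{for all }s>0 .$$

*Proof.* Put $w=v+sz$. By (2.2),
$$\tfrac d{dt}\tfrac12\|h_tv-w\|^2\le\mathsf{Ch}(w)-\mathsf{Ch}(h_tv).$$
Since $\mathsf{Ch}(h_tv)$ is nonincreasing, integration gives
$$t\big(\mathsf{Ch}(w)-\mathsf{Ch}(h_tv)\big)\ge\tfrac12\|h_tv-w\|^2-\tfrac12\|v-w\|^2\ge s\langle z,v-h_tv\rangle .$$
By (L), $e^{Kt}h_tv\in\mathcal C$, so (2.5) gives $\langle z,h_tv\rangle\le e^{-Kt}\langle z,v\rangle$. Therefore
$$\mathsf{Ch}(h_tv)+s\,\frac{1-e^{-Kt}}t\langle z,v\rangle\le\mathsf{Ch}(w).$$
Let $t\downarrow0$ and use lower semicontinuity. The case $s=1$ shows that $\mathsf{Ch}(v)<\infty$. ∎

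In the rest of this section, and in Section 4, we assume (L) and (E).

**Proposition 3.2.** *Every ball has finite measure.*

*Proof.* Put $R(x)=\sup\{v(x):v\in\mathcal C\}\ge 0$. Either $R\equiv\infty$, or $R$ is finite and $1$-Lipschitz. In the first case, given $x$ and $r$, some $v\in\mathcal C$ has $v(x)\ge r+1$. Then $v\ge1$ on $B_r(x)$, so this ball has finite measure.

Suppose instead that $R$ is finite. We derive a contradiction.

*Step 1: setup.* By Ekeland's variational principle there is $x_0$ such that $R\ge R_0-\rho/4$, where $R_0=R(x_0)$ and $\rho=d(\cdot,x_0)$. Choose $\varepsilon>0$ with
$$m(B_{6\varepsilon}(x_0))<\infty,\qquad |K|\,\varepsilon(R_0+\varepsilon)<\tfrac12 .$$
Define
$$\psi=R_0+\varepsilon-\rho/2,\qquad q=(\psi-R)^+,\qquad U=\{q>0\},$$
$$\chi=\min\{1,(5-\rho/\varepsilon)^+\},\qquad B=\{\chi>0\}=B_{5\varepsilon}(x_0).$$
Then $q\le(\varepsilon-\rho/4)^+$. So $U$ is an open neighbourhood of $x_0$ contained in $B_{4\varepsilon}(x_0)$. In particular $\chi=1$ on $U$ and $0<m(U)<\infty$.

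*Step 2: approximating $R$ by projections.* For $\tau\in(0,1)$, let $v_\tau$ be the unique minimiser over $\mathcal C$ of
$$\int\chi\,\big((\psi-v)^+\big)^2dm+\tau\|v\|^2 .$$
Comparison with $v_\tau^+$ shows that $v_\tau\ge0$. Also $v_\tau\le R$. Hence $q_\tau=(\psi-v_\tau)^+$ satisfies $q\le q_\tau\le R_0+\varepsilon$.

Since $X$ is separable and $\mathcal C$ is closed under maxima, there are $0\le g_n\in\mathcal C$ with $g_n\uparrow R$. Using them as competitors gives
$$\limsup_{\tau\to0}\int\chi q_\tau^2\,dm\le\int\chi q^2\,dm .$$
As $(q_\tau-q)^2\le q_\tau^2-q^2$, it follows that $q_\tau\to q$ in measure on $B$. By boundedness,
$$q_\tau\to q\quad\text{in }L^1(B).\tag{3.1}$$

Write $v=v_\tau$ and $y=\chi q_\tau-\tau v$. Minimality gives $\langle y,g-v\rangle\le0$ for all $g\in\mathcal C$. By (2.5), $v=\Pi(\chi q_\tau/\tau)$, where $\chi q_\tau/\tau\in\mathcal A$. So (E) gives $|Dv|=1$ a.e. on $\{y\ne0\}$, and Lemma 3.1 gives
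$$K\langle y,v\rangle\le\frac{\mathsf{Ch}(v+sy)-\mathsf{Ch}(v)}s\qquad(s>0).\tag{3.2}$$

*Step 3: the contradiction.* Let $s<1/2$ and let $V$ be the open set $\{\chi q_\tau>0\}$, so that $U\subset V\subset B$. On $\{y=0\}$ we have $v+sy=v$, and outside $V$ we have $v+sy=(1-s\tau)v$. On both sets $|D(v+sy)|\le|Dv|$ a.e., by locality.

On $V$ we have $v+sy=(1-s\tau)v+s\chi(\psi-v)$. Since $v$ is $1$-Lipschitz and $\psi$ is $\frac12$-Lipschitz,
$$\operatorname{lip}(v+sy)\le(1-s\tau-s\chi)+\tfrac12s\chi+s\,q_\tau\operatorname{lip}\chi\le1+s\big(q_\tau\operatorname{lip}\chi-\tfrac12\chi\big)\quad\text{on }V.$$
Letting $s\downarrow0$ in (3.2), we obtain
$$K\langle y,v\rangle\le\int_{V\cap\{y\ne0\}}\big(q_\tau\operatorname{lip}\chi-\tfrac12\chi\big)dm\le\frac1\varepsilon\int_{B\setminus U}q_\tau\,dm-\frac12m(\{q>\tau R\}).$$
The last step uses that $\{q>\tau R\}\subset U$ and that $y\ge q-\tau R$ on $U$. By (3.1), the right side tends to $-\frac12m(U)$ as $\tau\to0$.

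On the other hand, the choice $g=0$ gives $\langle y,v\rangle\ge0$. Also $v\le R_0+\varepsilon$ wherever $q_\tau>0$. Hence
$$0\le\langle y,v\rangle\le(R_0+\varepsilon)\int\chi q_\tau\,dm\longrightarrow(R_0+\varepsilon)\int q\,dm\le(R_0+\varepsilon)\,\varepsilon\,m(U).$$
Thus $\frac12m(U)\le|K|\varepsilon(R_0+\varepsilon)\,m(U)$, contrary to the choice of $\varepsilon$. ∎

**Lemma 3.3.** *Let $u\in W^{1,2}\cap L^\infty$, $v=\Pi u$, $z=u-v$ and $Z=\{z\ne0\}$. Then $m(Z)<\infty$ and*
$$\int z\,dm=0,\qquad K\langle z,v\rangle\le\int_Z(|Du|-1)\,dm.\tag{3.3}$$

*Proof.* By (E) and Lemma 3.1, $m(Z)\le2\mathsf{Ch}(v)<\infty$. In particular $z\in L^1$.

For $s\in(0,1)$ we have $|D(v+sz)|\le1+s(|Du|-1)$ a.e. on $Z$, and $|D(v+sz)|=|Dv|$ a.e. outside $Z$. Letting $s\downarrow0$ in Lemma 3.1 gives the inequality in (3.3).

Fix $x_0\in X$ and put $g_n=\max\{v,\min\{v+1,\,n-d(\cdot,x_0)\}\}$. This function is $1$-Lipschitz. Since $v$ is bounded, $g_n-v$ has bounded support, and $0\le g_n-v\uparrow1$. By Proposition 3.2, $g_n\in\mathcal C$. So (2.5) gives $\int z\,dm\le0$. The same argument for $-u$ gives the opposite inequality. ∎

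**Proposition 3.4.** *(SL) holds.*

*Proof.* Let $u\in W^{1,2}$ with $|Du|\le1$. By truncation we may assume that $M=\|u\|_\infty<\infty$. Let $\lambda_0$ be the largest number in $[0,1]$ with $\lambda_0u\in\mathcal C$, and suppose that $\lambda_0<1$.

Take $\tau>0$ with $\lambda=\lambda_0+\tau<1$. Put $v=\Pi(\lambda u)$, $z=\lambda u-v$ and $Z=\{z\ne0\}$. The function
$$\max\{\lambda_0u-\tau M,\ \min\{v,\ \lambda_0u+\tau M\}\}$$
is $1$-Lipschitz, and is a.e. at least as close to $\lambda u$ as $v$ is. It therefore equals $v$, so $|z|\le2\tau M$. By (3.3),
$$(1-\lambda)\,m(Z)\le-K\langle z,v\rangle\le2|K|\tau M^2\,m(Z).$$
For small $\tau$ this forces $m(Z)=0$. Then $\lambda u\in\mathcal C$, contradicting the choice of $\lambda_0$. ∎

## 4. Proof of Theorem A(2) and A(3)

**Proposition 4.1.** *Let $0<\delta<\frac12$ and let $f\in\mathcal A$ satisfy $0\le f\le1-2\delta$. Then $\Phi^{-1}(\delta+h_tf)$ is $\sigma(t)^{-1}$-Lipschitz for every $t>0$.*

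*Proof.* Put $f_t=h_tf$, $c=\Phi^{-1}(\delta)$ and $\eta(r)=\Phi^{-1}(\delta+r)-c$. The function $\eta$ vanishes at $0$ and is smooth on $[0,1-2\delta]$, which contains the range of $f_t$.

Choose $\ell_0>0$ so small that $\ell_0\eta(f)\in\mathcal C$, and set
$$\ell(t)=\big(e^{2Kt}\ell_0^2+\sigma(t)^2\big)^{1/2},\qquad u_t=\ell(t)\,\eta(f_t),\qquad N(t)=\tfrac12\|u_t-\Pi u_t\|^2 .$$
Then $\ell'=K\ell+1/\ell$ and $N(0)=0$. Since $\ell\ge\sigma$, it suffices to prove that $N\equiv0$.

Fix $T>0$. By (L), the functions $u_t$, $t\in[0,T]$, lie in $\mathcal A$ and are uniformly bounded and uniformly Lipschitz. The function $N$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$.

Fix $t\in(0,T)$ at which $\dot f_t$ exists and (2.2) holds. Write
$$u=u_t,\quad v=\Pi u\in\mathcal A,\quad z=u-v,\quad Z=\{z\ne0\},\quad G=|Du| .$$
We have $f_t=\phi(u)$, where $\phi(r)=\Phi(c+r/\ell)-\delta$ and $\ell=\ell(t)$. Put
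$$a=-\frac{\phi''(u)}{\phi'(u)}=\frac c\ell+\frac u{\ell^2},\qquad\zeta=\frac z{\phi'(u)} .$$
Since $\dot u_t=(K+\ell^{-2})u+\dot f_t/\phi'(u)$ in $L^2$,
$$N'(t)=K\langle z,u\rangle+\ell^{-2}\langle z,u\rangle+\langle\dot f_t,\zeta\rangle.\tag{4.1}$$

The two statements in (3.3) control the first two terms:
$$K\langle z,u\rangle\le K\|z\|^2+\int_Z(G-1)\,dm,\qquad\ell^{-2}\langle z,u\rangle=\int_Zaz\,dm.\tag{4.2}$$

For the third term, write $f_t-s\zeta=F_s(u,v)$, where $F_s(\alpha,\beta)=\phi(\alpha)-s(\alpha-\beta)/\phi'(\alpha)$. Then
$$\partial_1F_s(u,v)=\phi'(u)-s\,\frac{1+az}{\phi'(u)},\qquad\partial_2F_s(u,v)=\frac s{\phi'(u)} .$$
Both are positive for small $s>0$, because $u$ and $v$ are bounded. By (2.1) and $|Dv|\le1$,
$$|D(f_t-s\zeta)|\le\phi'(u)G+\frac s{\phi'(u)}\big(1-(1+az)G\big).$$
We use this bound on $Z$, which has finite measure. Outside $Z$ we have $|D(f_t-s\zeta)|=|Df_t|$ by locality. Since $|Df_t|=\phi'(u)G$, letting $s\downarrow0$ in (2.2) gives
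$$\langle\dot f_t,\zeta\rangle\le\int_Z\big(G-G^2-azG^2\big)\,dm.\tag{4.3}$$

Inserting (4.2) and (4.3) into (4.1), we get
$$N'(t)\le K\|z\|^2-\int_Z(G-1)^2dm-\int_Za(G+1)\,z\,(G-1)\,dm .$$
There is a constant $M$, independent of $t\in[0,T]$, with $|a|(G+1)\le M$. By Young's inequality,
$$N'(t)\le\big(K+\tfrac14M^2\big)\|z\|^2=\big(2K+\tfrac12M^2\big)N(t)$$
for a.e. $t\in(0,T)$. Gronwall's lemma gives $N\equiv0$. ∎

*Proof of Theorem A(2).* Choose $f_n\in\mathcal A$ with $0\le f_n\le1-2/n$ and $f_n\to f$ in $L^2$. By Proposition 4.1, the functions $1/n+h_tf_n$ are uniformly Lipschitz and satisfy (1.1) in place of $h_tf$. A subsequence converges a.e. to $h_tf$. Since $m$ has full support, it converges everywhere to a Lipschitz representative of $h_tf$. The map $b\mapsto\Phi(\Phi^{-1}(b)-r)$ extends continuously to $[0,1]$, fixing both endpoints, so (1.1) passes to the limit. ∎

*Proof of Theorem A(3).* By (2.3), $h_tf$ is positive somewhere, and so by (1.1) it is positive everywhere. Integrate (1.1) over $y\in B_r(x)$ and use $\|h_tf\|_{L^1}\le\|f\|_{L^1}$. This gives (1.2).

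Since $\log\Phi(-b)\sim-b^2/2$ as $b\to\infty$, we obtain
$$\limsup_{r\to\infty}r^{-2}\log m(B_r(x))\le\frac1{2\sigma(t)^2}$$
for every $t>0$. As $t\to\infty$, the right side tends to $\frac12\max\{-K,0\}$. ∎

## 5. Proof of Theorem B

The implication (a)⇒(b) holds with $p=2$, by Fact 2.1.

### (b) implies (c)

By Jensen's inequality we may assume that $p\ge2$. For $f\in\mathcal A$, (GE$_p$) gives $|Dh_tf|\le e^{-Kt}\operatorname{Lip}(f)$. Together with (SL), this proves (L) and shows that $h_t\mathcal A\subset\mathcal A$. It remains to prove (E).

*Step 1: smoothing.* We claim that there is $C=C(p,K)$ such that
$$|Dh_tf|\le Ct^{-1/2}\|f\|_\infty\quad\text{a.e., for }f\in L^2\cap L^\infty,\ 0<t\le1.\tag{5.1}$$
Since $h_t:L^2\to W^{1,2}$ is continuous, density and truncation reduce the claim to $f\in\mathcal A$. In that case
$$S=\sup_{0<t\le1}\sqrt t\,\big\||Dh_tf|\big\|_\infty$$
is finite.

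Let $0\le\varphi\in L^1\cap L^\infty$. Differentiating $s\mapsto\int(h_{t-s}f)^2\,h_s\varphi\,dm$ gives the standard identity
$$2\int_0^t\!\!\int\varphi\,h_s(|Dh_{t-s}f|^2)\,dm\,ds=\int\varphi\,\big(h_t(f^2)-(h_tf)^2\big)dm\le\|f\|_\infty^2\int\varphi\,dm .$$
For $0<s<t/2$, (GE$_p$) applied to $h_{t-s}f$ gives
$$|Dh_tf|^p\le e^{p|K|}\big(S\sqrt{2/t}\big)^{p-2}\,h_s(|Dh_{t-s}f|^2).$$
Multiply by $\varphi$ and integrate over $X$ and over $s\in(0,t/2)$. As $\varphi$ is arbitrary,
$$t^{p/2}|Dh_tf|^p\le e^{p|K|}\,2^{(p-2)/2}\,S^{p-2}\|f\|_\infty^2\quad\text{a.e.}$$
Taking suprema gives $S^2\le e^{p|K|}2^{(p-2)/2}\|f\|_\infty^2$, which proves (5.1).

*Step 2: a perturbation of size $\sqrt t$.* Let $u\in W^{1,2}\cap L^\infty$, $v=\Pi u$ and $z=u-v$. By Lemma 3.1, $v\in\mathcal A$ and $z\in W^{1,2}$.

Let $\theta\in(0,1)$, and let $A$ be any Borel set of finite measure on which $|Dv|^p\le1-\theta$. Put $b_t=h_t\mathbf 1_A$. Since $|Dv|^p+\theta\mathbf 1_A\le1$, (GE$_p$) gives
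$$e^{Kt}|Dh_tv|\le(1-\theta b_t)^{1/p}\le1-\frac\theta p\,b_t .$$
By (5.1), $|D(b_t^2)|\le2Ct^{-1/2}b_t$ for $t\le1$. Hence, with $\kappa=\theta/(2pC)$, the functions
$$g_\pm=e^{Kt}h_tv\pm\kappa\sqrt t\,b_t^2$$
satisfy $|Dg_\pm|\le1$. By (SL) they belong to $\mathcal C$, so (2.5) gives
$$\kappa\sqrt t\,\big|\langle z,b_t^2\rangle\big|\le\langle z,v-e^{Kt}h_tv\rangle .$$
The right side is $O(t)$, because
$$|\langle z,v-h_tv\rangle|=\Big|\int_0^t\mathcal E(z,h_sv)\,ds\Big|\le t\,\mathcal E(z)^{1/2}\mathcal E(v)^{1/2}.$$
Divide by $\sqrt t$ and let $t\downarrow0$. Since $b_t^2\to\mathbf 1_A$ in $L^2$, we get $\int_Az\,dm=0$. As $A$ and $\theta$ are arbitrary, $z=0$ a.e. on $\{|Dv|<1\}$. This is (E). ∎

### (c) implies (a)

Theorem A gives (SL) and (VG). By Fact 2.1, it remains to prove (2.4).

Let $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$, and note that $I(b)=I(1-b)$. Let $g\in L^2$ with $0\le g\le1$. By (1.1), either $h_tg$ is identically $0$ or $1$, or $\Phi^{-1}(h_tg)$ is finite and $\sigma(t)^{-1}$-Lipschitz. In each case
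$$\sigma(t)\,|Dh_tg|\le I(h_tg)\quad\text{a.e.}\tag{5.2}$$

Let $f\in L^2$ be a simple function. List its values, together with $0$, as $a_0<\dots<a_n$. Then
$$f=\sum_{i=1}^n(a_i-a_{i-1})\,g_i,\qquad g_i=\begin{cases}\mathbf 1_{\{f\ge a_i\}}&\text{if }a_i>0,\\-\mathbf 1_{\{f<a_i\}}&\text{if }a_i\le0,\end{cases}$$
and each $g_i$ lies in $L^2$.

For $x\in X$, let $\nu_x$ be the probability measure on $\mathbb R$ that gives mass $h_t\mathbf 1_{\{f=a_i\}}(x)$ to each $a_i\ne0$, and the remaining mass to $0$. Its variance is $h_t(f^2)(x)-h_tf(x)^2$. Put $p_i=\nu_x([a_i,\infty))$. Then $h_t|g_i|(x)$ equals $p_i$ or $1-p_i$. By linearity and (5.2), for a.e. $x$,
$$\sigma(t)\,|Dh_tf|(x)\le\sum_{i=1}^n(a_i-a_{i-1})\,I(p_i).\tag{5.3}$$

Let $\xi$ be a standard Gaussian random variable. The variable
$$Y=a_0+\sum_{i=1}^n(a_i-a_{i-1})\,\mathbf 1_{\{\xi>-\Phi^{-1}(p_i)\}}$$
has law $\nu_x$. Since $\mathbb E[\xi\mathbf 1_{\{\xi>b\}}]=\Phi'(b)$, the right side of (5.3) equals
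$$\mathbb E[\xi Y]=\mathbb E[\xi(Y-\mathbb EY)]\le(\operatorname{Var}Y)^{1/2}.$$
This proves (2.4) for simple functions. The general case follows by density, since $h_t$ is continuous from $L^2$ to $W^{1,2}$ and from $L^1$ to $L^1$. ∎

## 6. Proof of Corollary C

**Lemma 6.1.** *Let $X$ be a length space, $u\in L^2$ and $v=\Pi u$. Then $\operatorname{lip}v=1$ a.e. on $\{u\ne v\}$.*

*Proof.* Put $z=u-v$. By symmetry, it suffices to show that $\{z>0,\ \operatorname{lip}v<1\}$ is null. The set $\{\operatorname{lip}v<1\}$ is covered by the closed sets
$$F_n=\big\{x:\ |v(x)-v(y)|\le(1-\tfrac1n)\,d(x,y)\ \text{ for all }y\in B_{1/n}(x)\big\}.$$
If the claim fails, then some $F_n\cap\{z>0\}$ contains a compact set $S$ of positive measure.

For $x\in S$ and every $y\in X$,
$$v(x)-v(y)\le d(x,y)-\tfrac1n\min\{d(x,y),\tfrac1{2n}\}.\tag{6.1}$$
This is clear if $d(x,y)\le\frac1{2n}$. Otherwise, split an almost minimising curve from $x$ to $y$ at a point at distance $\frac1{2n}$ from $x$, and use that $v$ is $1$-Lipschitz on the second piece.

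For $0<\varepsilon<1/(2n^2)$, define
$$g_\varepsilon(y)=\max\Big\{v(y),\ \max_{x\in S}\big(v(x)+\varepsilon-d(x,y)\big)\Big\}.$$
This function is $1$-Lipschitz. It satisfies $0\le g_\varepsilon-v\le\varepsilon$, and $g_\varepsilon-v=\varepsilon$ on $S$. By (6.1), $g_\varepsilon=v$ outside the $n\varepsilon$-neighbourhood of $S$.

Since $S$ is compact, this neighbourhood has finite measure for small $\varepsilon$. So $g_\varepsilon\in\mathcal C$, and $(g_\varepsilon-v)/\varepsilon\to\mathbf 1_S$ in $L^2$. Now (2.5) gives $\int_Sz\,dm\le0$, a contradiction. ∎

Thus (E) holds on every length space in which $|Df|=\operatorname{lip}f$ a.e. for all Lipschitz $f$. Cheeger [Che99, Thm. 6.1] proved this identity for doubling spaces with a weak $(1,2)$-Poincaré inequality; see [AGS13] for the agreement of the notions of weak gradient.

*Proof of Corollary C.* We have just seen that (E) holds in the first case. In the second case it holds by Theorem B applied with $K'$. So in both cases Theorem B shows that (L) implies $\mathsf{RCD}(K,\infty)$. By [Sav14], $\mathsf{RCD}(K,\infty)$ implies (W$_q$) for every $q\in[1,\infty]$. Finally, each (W$_q$) implies (L), as noted in Section 2. ∎

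**Remark 6.2.** The hypotheses of Theorem A do not force (IH). A finite-dimensional normed space with Lebesgue measure satisfies (E), by the above. It satisfies (L) with $K=0$, because its heat flow commutes with translations and is an $L^\infty$ contraction.

## 7. Proof of Theorem D

Let $m=dx+\sum_{n\ge1}M_n\delta_n$ on $\mathbb R$, where the numbers $M_n>0$ are arbitrary. Balls have finite measure, and their measure can be made to grow as fast as we like. The associated diffusion is a sticky Brownian motion.

*The Cheeger energy.* We claim that $W^{1,2}=H^1(\mathbb R)\cap L^2(m)$, where functions in $H^1(\mathbb R)$ are taken continuous, and that $2\mathsf{Ch}(f)=\int(f')^2dx$.

Recall that $2\mathsf{Ch}$ is the $L^2(m)$ relaxation of $\int(\operatorname{lip}f)^2dm$ [AGS13, AGS14]. An approximating sequence of bounded energy is bounded in $H^1(\mathbb R)$, so it converges weakly in $H^1$ and locally uniformly. This gives one inclusion and the lower bound on $\mathsf{Ch}$.

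Conversely, compactly supported Lipschitz functions that are constant near each atom satisfy $\int(\operatorname{lip}f)^2dm=\int(f')^2dx$. They are dense in $H^1(\mathbb R)\cap L^2(m)$, which proves the claim.

For these functions $|Df|=\operatorname{lip}f$ a.e. By density, every $f\in W^{1,2}$ has $|Df|=|f'|$ Lebesgue-a.e. and $|Df|=0$ at the atoms. In particular (IH) and (SL) hold.

*Condition (L) with $K=0$.* Let $f\in\mathcal C$, $\tau>0$ and $g=(1-\tau\Delta)^{-1}f$. Then $g$ is continuous, tends to $0$ at infinity, and satisfies $\tau g''=(g-f)\,m$ in the sense of distributions.

Suppose that $g\notin\mathcal C$. Then $g(y)-g(x)-|y-x|$ attains a positive maximum at some pair $x\ne y$. At this pair $(g-f)(y)>(g-f)(x)$, so one of two cases occurs.

- If $(g-f)(y)>0$, then $g$ is strictly convex near $y$. This is impossible, since $g-|\cdot-x|$ has a local maximum at $y$.
- If $(g-f)(x)<0$, then $g$ is strictly concave near $x$. This is impossible, since $g+|y-\cdot|$ has a local minimum at $x$.

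So the resolvents preserve $\mathcal C$, and hence so does $h_t=\lim_k(1-\frac tk\Delta)^{-k}$. This proves (L).

*Condition (W$_1$).* By (L) and the Riesz representation theorem, $h_t$ is given on compactly supported Lipschitz functions by sub-probability kernels $p_t(x,\cdot)$. Let $\chi_k=(1-|\cdot|/k)^+$. Then $\operatorname{Lip}(h_t\chi_k)\le1/k$ and $\|h_t\chi_k-\chi_k\|^2\le t\,\mathcal E(\chi_k)=2t/k$. Hence $p_t(x,\mathbb R)=1$ for all $x$.

A bounded $1$-Lipschitz function $f$ is the pointwise limit of its truncations between $-k\chi_k$ and $k\chi_k$. These are $1$-Lipschitz, compactly supported and dominated by $|f|$. So the kernels represent $h_t$ on $\mathcal A$, and
$$\Big|\int f\,dp_t(x,\cdot)-\int f\,dp_t(y,\cdot)\Big|\le|x-y|$$
for every such $f$. Kantorovich duality gives (W$_1$).

*Failure of RCD.* Let $\beta=(1-|\cdot-1|)^+$, $\lambda>0$ and $v=\Pi(\lambda\beta)$. The point $1$ is an atom and $|Dv|(1)=0$, so (E) would force $v(1)=\lambda$. Since $v$ is $1$-Lipschitz, this would give
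$$\tfrac23\lambda^3\le\|v\|^2\le\lambda^2\|\beta\|^2,$$
which is false for large $\lambda$. So (E) fails. By Theorem B, the space is not $\mathsf{RCD}(K',\infty)$ for any $K'$. ∎

## References

- [AGS13] L. Ambrosio, N. Gigli, G. Savaré, *Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces*, Rev. Mat. Iberoam. 29 (2013).
- [AGS14] L. Ambrosio, N. Gigli, G. Savaré, *Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below*, Invent. Math. 195 (2014).
- [AGS15] L. Ambrosio, N. Gigli, G. Savaré, *Bakry–Émery curvature-dimension condition and Riemannian Ricci curvature bounds*, Ann. Probab. 43 (2015).
- [AMS16] L. Ambrosio, A. Mondino, G. Savaré, *On the Bakry–Émery condition, the gradient estimates and the local-to-global property of $\mathsf{RCD}^*(K,N)$ metric measure spaces*, J. Geom. Anal. 26 (2016).
- [BGL15] D. Bakry, I. Gentil, M. Ledoux, *On Harnack inequalities and optimal transportation*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 14 (2015).
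- [BL96] D. Bakry, M. Ledoux, *Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator*, Invent. Math. 123 (1996).
- [BHS21] M. Braun, K. Habermann, K.-T. Sturm, *Optimal transport, gradient estimates, and pathwise Brownian coupling on spaces with variable Ricci bounds*, J. Math. Pures Appl. 147 (2021); arXiv:1906.09186.
- [Bré73] H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
- [Che99] J. Cheeger, *Differentiability of Lipschitz functions on metric measure spaces*, Geom. Funct. Anal. 9 (1999).
- [DM21] N. De Ponti, A. Mondino, *Sharp Cheeger–Buser type inequalities in $\mathsf{RCD}(K,\infty)$ spaces*, J. Geom. Anal. 31 (2021).
- [GP20] N. Gigli, E. Pasqualetto, *Lectures on Nonsmooth Differential Geometry*, Springer, 2020.
- [Han18] B.-X. Han, *New characterizations of Ricci curvature on RCD metric measure spaces*, Discrete Contin. Dyn. Syst. 38 (2018); arXiv:1702.00740.
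- [Ouh96] E. M. Ouhabaz, *Invariance of closed convex sets and domination criteria for semigroups*, Potential Anal. 5 (1996).
- [Pic26] M. Picerni, *On the volume growth assumption in the Eulerian definition of RCD spaces*, arXiv:2611.22383 (2026).
- [Sav14] G. Savaré, *Self-improvement of the Bakry–Émery condition and Wasserstein contraction of the heat flow in $\mathsf{RCD}(K,\infty)$ metric measure spaces*, Discrete Contin. Dyn. Syst. 34 (2014).
- [Stu06] K.-T. Sturm, *On the geometry of metric measure spaces. I*, Acta Math. 196 (2006).
- [vRS05] M.-K. von Renesse, K.-T. Sturm, *Transport inequalities, gradient estimates, entropy, and Ricci curvature*, Comm. Pure Appl. Math. 58 (2005).
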